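\documentclass[12pt,reqno]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{innerthm}{Theorem}
\newenvironment{customthm}[1]{\renewcommand\theinnerthm{#1}\innerthm}{\endinnerthm}
\newtheorem{innercor}{Corollary}
\newenvironment{customcor}[1]{\renewcommand\theinnercor{#1}\innercor}{\endinnercor}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\Mtil}{\widetilde{\mathcal{M}}}
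\newcommand{\Qhat}{\hat{\mathcal{Q}}}
\newcommand{\ct}{\mathrm{ct}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\se}{\mathsf{e}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ch}{ch}

\title{The Chow motive of the Vakil--Zinger moduli space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the rational Chow motive of the Vakil--Zinger desingularisation $\Mtil_{1,n}(\PP^r,d)$ for all $n,r,d$. It is a sum of Lefschetz motives and twists of cusp form motives, and we compute every multiplicity as an $S_n$-representation. This lifts Song's description of the homology to Chow groups and gives all Betti and Hodge numbers. The tautological Chow ring is always isomorphic to the even cohomology. We find exactly when each cusp form occurs, and hence exactly when the odd cohomology vanishes and when the cycle class map is an isomorphism.
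\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix $n\geq0$, $r\geq1$ and $d\geq2$. The closure of $\M_{1,n}(\PP^r,d)$ in the space of stable maps is singular in general. Vakil and Zinger \cite{VZ} constructed a desingularisation
\[X=\Mtil_{1,n}(\PP^r,d),\]
which Ranganathan, Santos-Parker and Wise \cite{RSPW} described in terms of centrally aligned curves.

Song \cite[Theorems A and B]{Song} showed that $H_*(X)$ is generated by strata decorated with tautological classes and cusp forms, and described the relations qualitatively. That paper leaves the Betti numbers open. It also expects that the even relations lift to Chow groups, and that the cycle class map is then an isomorphism \cite[\S1.4]{Song}. We settle these questions by decomposing the Chow motive of $X$.

\subsection{Generators and relations}
The \emph{tautological ring} $R^*(X)\subset A^*(X)$ is spanned by the pushforwards of products of divisor classes from closed boundary strata, including $X$ itself (Definition \ref{def:taut}).

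For $j\geq1$, let $\sS_{j+2}$ be the summand of $h(\Mbar_{1,j+1})$ cut out by the sign character of $S_{j+1}$. By Consani--Faber \cite{CF}, its cohomology lies in degree $j+1$ and is the Hodge structure of level one cusp forms of weight $j+2$. In particular it has no even cohomology.

Let $X^\ct\subset X$ be the locus of maps whose source has compact type. The Jacobian defines a smooth proper morphism $X^\ct\to\M_{1,1}$. Write $X_E$ for the fibre over an elliptic curve $E$, and put
\[M_j^i=\Hom_{\mathrm{SL}_2(\mathbb Z)}\bigl(\Sym^jH^1(E),H^{j+2i}(X_E)\bigr),\qquad M_j=\bigoplus_iM_j^i.\]

\begin{customthm}{A}\label{thm:A}
There is a canonical $S_n$-equivariant isomorphism of Chow motives
\[h(X)\cong\bigoplus_iR^i(X)\otimes\sL^i\ \oplus\ \bigoplus_{j\geq1}\bigoplus_iM_j^i\otimes\sS_{j+2}\otimes\sL^i.\]
Consequently:
\begin{enumerate}
\item The cycle class map $R^*(X)\to H^{2*}(X)$ is a ring isomorphism. Every homological relation among tautological classes holds modulo rational equivalence.
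\item The kernel of $A^c(X)\to H^{2c}(X)$ is $\bigoplus_{j\geq1,\,i}M_j^i\otimes A^{c-i}(\sS_{j+2})$.
\end{enumerate}
\end{customthm}

\subsection{Multiplicities}
The next two theorems make the decomposition explicit.

\begin{customthm}{B}[Theorem \ref{thm:formula}]\label{thm:B}
The $S_n$-characters of all $R^i(X)$ and $M_j^i$ are given by the plethystic formulas \eqref{eq:m} and \eqref{eq:tate}. These determine the $S_n$-equivariant Hodge numbers of $X$.
\end{customthm}

For example, the even Betti numbers of $\Mtil_{1,0}(\PP^1,2)$ are $1,3,5,3,1$. Those of the space of plane cubics $\Mtil_{1,0}(\PP^2,3)$ are $1,6,22,50,73,73,50,22,6,1$.

\begin{customthm}{C}\label{thm:C}
Put
\[\lambda(n,r,d)=\begin{cases}n+\lfloor3d/7\rfloor,&r=1,\\ n+\min\bigl(d-2,\ \lfloor(d+r)/2\rfloor-1\bigr),&r\geq2.\end{cases}\]
For $j\geq0$, the space $M_j$ is non-zero if and only if $j\leq\lambda(n,r,d)$.
\end{customthm}

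\subsection{Applications}
The relations thus lift to Chow groups as Song expected. The expectation about the cycle class map holds only in the following range.

\begin{customcor}{D}\label{cor:D}
If $\lambda(n,r,d)\leq9$, then $A^*(X)=R^*(X)\cong H^*(X)$. Otherwise $X$ has non-zero odd cohomology, and the cycle class map has an infinite-dimensional kernel.
\end{customcor}

For $n=0$, the least degree in which odd cohomology occurs is therefore
\[d=24\quad(r=1),\qquad d=22-r\quad(2\leq r\leq10),\qquad d=12\quad(r\geq10).\]
This corrects the value $d=11$ given for $r\geq11$ in \cite[\S4.3]{Song}. The class proposed there uses independent powers of the $\psi$-classes of eleven vertices, but these $\psi$-classes are equal on the stratum in question.

\subsection{Related work}
We take from \cite{Song} the idea of describing each stratum by linear systems. We replace its weight argument by a decomposition of the diagonal, in the manner of the Chow--K\"unneth generation property of Canning--Larson \cite{CL}. The analogue of Theorem \ref{thm:A}(1) for $\Mbar_{1,n}$ is due to Petersen \cite{Pet}, and the tautological rings of powers of an elliptic curve were studied by Tavakol \cite{Tav}.

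Theorem \ref{thm:B} builds on the genus zero calculation of Getzler--Pandharipande \cite{GP} and on Getzler's sum over necklaces \cite{Get}. Kannan--Song \cite{KS2} computed the Serre characteristic of the interior $\M_{1,n}(\PP^r,d)$, and \cite[\S1.6]{Song} announces work of theirs in progress on that of $X$. Kannan--K\"uhne \cite{KK} enumerated level trees by plethysm in genus zero. The torus fixed loci of $X$ were described in \cite{VZ}, and Fontanari \cite{Fon} used them to show that $H^k(X)=0$ for odd $k<11$.

\subsection{Future directions}
Theorem \ref{thm:A} identifies the relations in $R^*(X)$ with the kernel of the intersection pairing. We do not give a minimal set of ring relations. We also do not compute the Chow groups of the motives $\sS_{j+2}$.

\subsection*{Convention}
We work over $\CC$, with rational coefficients. Motives are contravariant and $\sL$ is the Lefschetz motive. Smooth proper Deligne--Mumford stacks have motives in the usual category \cite{Toen}. We write $\M=\M_{1,1}$, and $\E^m$ for the $m$th fibre power of the universal elliptic curve. A correspondence \emph{over $\M$} is a Chow class on a fibre product over $\M$.

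\section{Stratification of mapping spaces}

\subsection{Aligned graphs}
The \emph{core} of a genus one stable map $f$ is its minimal subcurve of genus one. It is smooth or a cycle of rational curves. Each vertex $v$ of the dual graph outside the core is the root of a \emph{tail}, consisting of $v$ and everything beyond it. Let $T_v$ be the tangent line to the component $v$ at the node pointing towards the core.

Two conventions occur for tails of degree zero. In \cite[\S4.6]{RSPW} and \cite{Song}, every vertex outside the core is \emph{eligible} for alignment. The blow-up centres of \cite{VZ} involve only tails of positive degree, so there only the roots of such tails are eligible. We call these the \emph{central} and the \emph{original} convention. They agree for $n\leq1$, and in general the first space maps birationally onto the second. Our results hold for both.

Suppose that the core is contracted, and give the edges positive lengths. The contraction radius is the least distance from the core to a vertex of positive degree. An \emph{alignment} records which eligible vertices lie within or on this radius, and their order by distance. Equivalently, it sorts some eligible vertices into non-empty levels $1,\dots,\ell+1$, subject to three conditions:
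\begin{enumerate}
\item[(a)] the parent of a vertex with a level lies in the core or has a smaller level;
\item[(b)] the vertices of level at most $\ell$ are contracted;
\item[(c)] some vertex of level $\ell+1$ is not contracted.
\end{enumerate}
A graph whose core has positive degree carries no further data.

Alignments subdivide the cones of edge lengths, and $X$ is the main component of the resulting modification of $\Mbar_{1,n}(\PP^r,d)$. We use the following facts from \cite[\S1.2]{VZ}, \cite{HL}, \cite[\S4]{RSPW} and \cite[\S3]{KS1}; see also \cite[\S2.2]{Song}.

\begin{theorem}\label{thm:known}
The stack $X$ is smooth, proper and irreducible of dimension $n+d(r+1)$. Its boundary has normal crossings, with strata indexed by aligned graphs. It agrees with $\Mbar_{1,n}(\PP^r,d)$ where the core has positive degree.

A point of a stratum with contracted core is a stable map $f$ together with, for each level, a tuple of non-zero vectors $w_v\in T_v$ up to common scaling, such that
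\begin{equation}\label{eq:fact}
\sum_{v\text{ of level }\ell+1}df(w_v)=0.
\end{equation}
\end{theorem}

\subsection{Closed strata}
For an aligned graph $\Gamma$, let $U_\Gamma$ parametrise points of the stratum together with an identification of their aligned graph with $\Gamma$. Let $\iota_\Gamma\colon X_\Gamma\to X$ be the normalisation of $X$ in $U_\Gamma$.

The normalised closure of a stratum is smooth, and the nodes that persist along it form an \'etale cover. Hence $X_\Gamma$ is smooth, $\iota_\Gamma$ is finite and unramified, and its normal bundle is a sum of line bundles. Cutting at these nodes maps $X_\Gamma$ to the space of stable maps of each vertex. Put $X_\Gamma^\ct=\iota_\Gamma^{-1}(X^\ct)$.

\begin{definition}\label{def:taut}
Let $R^*(X)$ be the span of the pushforwards of products of divisor classes on the $X_\Gamma$. Define $R^*(X^\ct\times_\M\E^j)$ in the same way using $X_\Gamma^\ct\times_\M\E^j$. Let $R^*(\E^j)$ be the subring of $A^*(\E^j)$ generated by divisors. We call all these classes \emph{tautological}.
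\end{definition}

These spans are subrings. Indeed, each component of $X_\Gamma\times_XX_{\Gamma'}$ is finitely covered by some $X_{\Gamma''}$, and the excess bundle is a sum of line bundles.

\section{Building blocks}

\subsection{Powers of the universal elliptic curve}
The group $S_{j+1}$ acts on $\E^j=\E^{j+1}/\E$. Let $\varepsilon_j$ be its sign projector, viewed as a correspondence over $\M$. Its image on $H^*(E^j)$ is $\Sym^jH^1(E)$, in degree $j$ \cite[Proposition 1]{CF}. It is tautological, because the graph of a homomorphism between powers of $\E$ is a product of divisors.

\begin{lemma}\label{lem:E}\leavevmode
\begin{enumerate}
\item Restriction $R^*(\E^m)\to H^*(E^m)^{\mathrm{SL}_2(\mathbb Z)}$ is an isomorphism.
\item Pushforward along a projection $\E^m\to\E^{m'}$ preserves tautological classes. Hence so does composition of correspondences over $\M$.
\item The identity of $\E^m$ is a sum of correspondences $\beta\circ\varepsilon_j\circ\beta'$ with $\beta,\beta'$ tautological.
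\item If $\beta$ is tautological, then $\varepsilon_{j'}\circ\beta\circ\varepsilon_j$ is zero for $j\neq j'$, and is a multiple of $\varepsilon_j$ for $j=j'$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $A^1(\M_{1,m+1})=0$, since $H^1(\Mbar_{1,m+1})=0$ and boundary classes span $H^2(\Mbar_{1,m+1})$ \cite{AC}. So $A^1(\E^m)$ is spanned by the divisors $x_a=0$ and $x_a=x_b$.

For $\mu\in\mathbb Z^m=\Hom(\E^m,\E)$ put $\theta(\mu)=\mu^*[0]$. By the theorem of the cube $\theta$ is quadratic, say $\theta(\mu)=\sum\mu_a\mu_b\theta_{ab}$ with $\theta_{ab}=\theta_{ba}$. The $\theta_{ab}$ generate $R^*(\E^m)$. Since $[0]^2=0$, we have $\theta(\mu)^2=0$, which polarises to
\[\theta_{ab}\theta_{cd}+\theta_{ac}\theta_{bd}+\theta_{ad}\theta_{bc}=0.\]
By the fundamental theorems of invariant theory for $\mathrm{SL}_2$, invariant tensors are spanned by products of contractions, subject only to the three-term relations. Antisymmetrising shows that the generators and relations above present $\bigwedge^*(H^1(E)\otimes\QQ^m)^{\mathrm{SL}_2}$. This proves (1).

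For (2), take a monomial in the divisors $x_a=0$ and $x_a=x_b$, and forget $x_m$. If $x_m$ does not occur, the pushforward vanishes. Otherwise one factor is a section, and the pushforward is the pullback of the other factors along it.

By (1) and (2), tautological correspondences are the same as equivariant maps between the cohomology groups of the fibres. So (3) is complete reducibility and (4) is Schur's lemma.
\end{proof}

\subsection{Cusp form motives}
The next lemma lets us ignore the boundary of $\Mbar_{1,j+1}$.

\begin{lemma}\label{lem:sign}
Let $j\geq1$ and let $T$ be a Deligne--Mumford stack of finite type. The restriction
\[A_*(\Mbar_{1,j+1}\times T)\to A_*(\M_{1,j+1}\times T)\]
is an isomorphism on the parts where $S_{j+1}$ acts by the sign character.
\end{lemma}

\begin{proof}
By excision it suffices to span the kernel by classes that are each fixed by a transposition. Since $\M_{0,k}$ is open in an affine space, cycles on $\Mbar_{0,k}\times T'$ are spanned by products of a closed stratum with a cycle on $T'$.

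For a boundary divisor with a rational tail, apply this to the tail. Every stratum has a vertex carrying two markings, and their transposition fixes the class. For the irreducible boundary divisor, apply it to $\Mbar_{0,j+3}$. Either some vertex carries two of the $j+1$ markings, or the stratum is a point. The class of a point in $\Mbar_{0,j+3}$ is fixed by all permutations.
\end{proof}

\subsection{Open strata}
Let $\Qhat$ be the stack of smooth genus one curves with $n$ points, possibly equal, a line bundle $L$ of degree $d$, and a non-zero tuple in $H^0(L)^{r+1}$. It contains $\M_{1,n}(\PP^r,d)$ as a dense open substack. Choosing an origin $o$ with $L\cong\mathcal O(do)$ gives a finite \'etale cover
\begin{equation}\label{eq:cover}
\E^n\times_\M\mathbf P\to\Qhat,
\end{equation}
where $\mathbf P\to\M$ is a projective bundle.

We attach to each $\Gamma$ a base $B_\Gamma$. If the core is a cycle, $B_\Gamma$ is a point. Suppose that it is smooth, of degree $e$, with special points $x_1,\dots,x_m$. If $m=0$, put $B_\Gamma=\M$. Otherwise the differences $x_i-x_1$, together with $f^*\mathcal O(1)(-ex_1)$ when $e>0$, define a map from $U_\Gamma$ to $B_\Gamma=\E^{m-1}$ or $\E^m$. Abel--Jacobi maps extend over curves of compact type, so this extends to $a_\Gamma\colon X_\Gamma^\ct\to B_\Gamma$.

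\begin{lemma}\label{lem:strata}
The map $U_\Gamma\to B_\Gamma$ is smooth. If $T$ is smooth over $B_\Gamma$, then $A^*(U_\Gamma\times_{B_\Gamma}T)$ is generated as an $A^*(T)$-algebra by the $\psi$-classes of genus zero vertices and one divisor class $H$ on $U_\Gamma$. If the core has a special point $x$, we may take $H=\ev_x^*c_1(\mathcal O(1))$.
\end{lemma}

\begin{proof}
If the core has no special point, then $n=0$ and $U_\Gamma$ is open in $\Qhat$. Pullback along \eqref{eq:cover} is injective, so the projective bundle formula gives the claim with $H=c_1(T_{\Qhat/\M})$.

Otherwise put $L=f^*\mathcal O(1)$. Let $U'\to U_\Gamma$ be the torsor that trivialises $L_x$ and parametrises each genus zero component with one or two special points, placing them at $\infty$ or at $\infty,0$. Its group is a product of copies of $\Gm$ and $\mathbb G_a\rtimes\Gm$. Passing to $U'$ therefore divides the Chow ring by $H$ and some $\psi$-classes. By induction on the degree, it suffices to show that $A^*(T)\to A^*(U'\times_{B_\Gamma}T)$ is onto. We show that $U'\to B_\Gamma$ is a composite of open immersions, affine bundles and torus torsors.

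The source curve is a point of a product of spaces $\M_{0,k}$, which are open in affine spaces, and of $\M_{1,m}\subset\E^{m-1}$ if the core is smooth. The bundle $L$ is determined by its restriction to the core. That restriction is trivial if the core is contracted, and otherwise is a point of $\E$ or of a $\Gm$-torsor. If the core has positive degree, then $H^1(L)=0$, and $f$ ranges over an open subset of the vector bundle $H^0(L)^{r+1}$.

If the core is contracted, the vectors $w_v$ form a torus torsor. Write $f$ as a tuple of sections $\sigma$, and first choose $\sigma(x)\in\CC^{r+1}\setminus0$. The tuples with this value form an affine space. On it the left side of \eqref{eq:fact} is an affine-linear map to $\CC^{r+1}/\CC\sigma(x)$. This map is onto: some $v$ in the last level has positive degree, and a section on its tail that vanishes at the inward node can have any derivative there. So $f$ ranges over an open subset of an affine bundle.
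\end{proof}

In particular $X^\ct\to\M$ is smooth, since it is smooth on every stratum. It is proper because $X^\ct$ is the locus in $X$ where the $j$-invariant is finite.

\section{Generators and relations}

\subsection{Generators}
For $j\geq0$, let $\mathcal R_j^i$ be the space of tautological $\gamma\in A^{i+j}(\E^j\times_\M X^\ct)$ with $\gamma\circ\varepsilon_j=\gamma$. Put $\mathcal R_j=\bigoplus_i\mathcal R_j^i$. The action on the cohomology of a fibre gives a map $\mathcal R_j^i\to M_j^i$.

Let $j\geq1$ and $\gamma\in\mathcal R_j^i$. Restrict $\gamma$ to $\M_{1,j+1}\times_\M X^\ct$ and push it forward along the finite map to $\M_{1,j+1}\times X$. By Lemma \ref{lem:sign}, the result extends uniquely to a morphism of motives
\[\bar\gamma\colon\sS_{j+2}\otimes\sL^i\to h(X).\]
Explicitly, let $c\colon\M^\ct_{1,j+1}\to\E^j$ be the contraction to the core. Then $\bar\gamma$ is the sign projection of the closure of the image of $c^*\gamma$. This cycle lies where the two $j$-invariants agree. For smooth proper $T$ and $\alpha\in A^*(\Mbar_{1,j+1}\times T)$, the projection formula therefore gives
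\begin{equation}\label{eq:restrict}
(\bar\gamma_*\alpha)|_{X^\ct\times T}=\gamma_*c_*\bigl(\alpha|_{\M^\ct_{1,j+1}\times T}\bigr).
\end{equation}

\begin{proposition}\label{prop:gen}\leavevmode
\begin{enumerate}
\item The maps $\mathcal R_j^i\to M_j^i$ are onto, and as variations of Hodge structure over $\M$,
\[H^*(X_E)\cong\bigoplus_{i,j}M_j^i\otimes\Sym^jH^1(E)(-i).\]
\item Some finite sum $\phi_0$ of morphisms $\alpha\colon\sL^i\to h(X)$, with $\alpha\in R^i(X)$, and of morphisms $\bar\gamma$ is split surjective.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $T$ be smooth over $\M$. By excision and Lemma \ref{lem:strata}, $A^*(X^\ct\times_\M T)$ is spanned by classes $\iota_{\Gamma*}(\delta\cdot a_\Gamma^*\alpha)$. Here $\delta$ is a product of divisors on $X_\Gamma$ and $\alpha\in A^*(B_\Gamma\times_\M T)$. Insert the decomposition of the identity of $B_\Gamma$ from Lemma \ref{lem:E}(3). The resulting correspondences from $\E^j$ are tautological, since they are obtained by pulling back $\beta\circ\varepsilon_j$ along $a_\Gamma$, multiplying by $\delta$ and pushing forward. Hence
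\begin{equation}\label{eq:span}
A^*(X^\ct\times_\M T)=\sum_{j\geq0}\ \sum_{\gamma\in\mathcal R_j}\gamma_*A^*(\E^j\times_\M T).
\end{equation}
Apply this to the relative diagonal, with $T=X^\ct$. It shows that the images of the $\gamma$ span $H^*(X_E)$, which proves (1).

Now take $T=\M\times X$. As $A^*(\M\times X)=A^*(X)$, the terms of \eqref{eq:span} with $j=0$ are restrictions of classes in $R^*(X)\otimes A^*(X)$. The terms with $j\geq1$ are restrictions of classes $\bar\gamma_*\alpha$, by \eqref{eq:restrict}. Cycles on $(X\setminus X^\ct)\times X$ also come from $R^*(X)\otimes A^*(X)$, by Lemma \ref{lem:strata} with $B_\Gamma$ a point. So the diagonal of $X$ is a finite sum of classes of these kinds. This is (2).
\end{proof}

\subsection{Integration over the fibres}

\begin{proposition}\label{prop:push}
Pushforward maps $R^*(X^\ct\times_\M\E^j)$ into $R^*(\E^j)$.
\end{proposition}

\begin{proof}
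Consider a product of divisors on $X_\Gamma^\ct\times_\M\E^j$. We use induction on $\dim X$, and then on $\dim X_\Gamma$. Changing one factor by a boundary divisor changes the product by tautological classes from smaller strata. We may thus replace each factor by any divisor with the same restriction to $U_\Gamma\times_\M\E^j$.

\emph{Case 1: $X_\Gamma=X$.} Contract the universal curve over $X^\ct$ to its core. The images of the tails have codimension two in the resulting smooth stack, so $f^*\mathcal O(1)$ and its sections extend across them. This gives a proper birational morphism $X^\ct\to\Qhat$ which is an isomorphism on the interior. We may assume that all factors come from $\Qhat\times_\M\E^j$.

By \eqref{eq:cover}, we are reduced to a product of divisors on $\E^{n+j}\times_\M\mathbf P$. The Chern classes of the bundle vanish, because $A^{>0}(\M)=0$. The projective bundle formula and Lemma \ref{lem:E}(2) finish this case.

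\emph{Case 2: $\Gamma$ has an edge and its core has degree $e>0$.} Let $m$ be the number of special points on the core. Let $Z$ be the product of the closed labelled strata of genus zero maps given by the tails, with a factor $\PP^r$ for each marking on the core. The evaluation $\ev\colon Z\to(\PP^r)^m$ is proper, and it is smooth by homogeneity. The stack $X_\Gamma$ maps birationally onto $Y\times_{(\PP^r)^m}Z$, where $Y$ is the main component of $\Mbar_{1,m}(\PP^r,e)$.

By Lemma \ref{lem:strata}, we may assume that our product is $\alpha\beta$. Here $\alpha$ is a product of first Chern classes of line bundles on $Y^\ct\times_\M\E^j$, and $\beta\in A^*(Z)$. Its pushforward to $\E^j$ equals that of $\alpha\cdot\ev^*\ev_*\beta$ from $\Mtil_{1,m}(\PP^r,e)^\ct\times_\M\E^j$. The latter class is a polynomial in divisors, and $\dim\Mtil_{1,m}(\PP^r,e)<\dim X$. The induction applies.

\emph{Case 3: the core is contracted.} Let $Z$ be the product of $\PP^r$ and the spaces of stable maps of the genus zero vertices. Consider the proper map $X_\Gamma^\ct\to\E^{m-1}\times Z$. Condition \eqref{eq:fact} does not involve the core, so the image of $U_\Gamma$ is a product $\M_{1,m}\times Z^\circ$. The fundamental class therefore pushes forward to $[\E^{m-1}]\times z$ for some $z\in A_*(Z)$.

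By Lemma \ref{lem:strata}, we may assume that our product is $\alpha\beta$ with $\alpha\in R^*(\E^{m-1+j})$ and $\beta$ a product of Chern classes on $Z$. It pushes forward to $\deg(\beta\cap z)\,\alpha$ on $\E^{m-1+j}$. Now apply Lemma \ref{lem:E}(2).
\end{proof}

\subsection{Relations}

\begin{proof}[Proof of Theorem \ref{thm:A}]
We compose the generators with the transposes of the generators.

Let $\gamma\in\mathcal R_j^i$ and $\gamma'\in\mathcal R_{j'}^{i'}$. The composite $\gamma'^t\circ\gamma$ over $\M$ is the pushforward to $\E^{j+j'}$ of a product of two tautological classes. It is tautological by Proposition \ref{prop:push}. By Lemma \ref{lem:E}(4), it vanishes if $j\neq j'$, and equals $\langle\gamma,\gamma'\rangle\varepsilon_j$ for a scalar $\langle\gamma,\gamma'\rangle$ if $j=j'$.

This scalar can be read off on a fibre. It vanishes unless $i+i'+j=\dim X_E$, and it is then the pairing $M_j^i\times M_j^{i'}\to\QQ$ induced by Poincar\'e duality on $X_E$. That pairing is perfect by Proposition \ref{prop:gen}(1).

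For $j,j'\geq1$, the restriction of $\bar\gamma'^t\circ\bar\gamma$ to $\M_{1,j+1}\times\M_{1,j'+1}$ is the image of $\gamma'^t\circ\gamma$. Applying Lemma \ref{lem:sign} to each factor gives
\begin{equation}\label{eq:gram}
\bar\gamma'^t\circ\bar\gamma=\begin{cases}\langle\gamma,\gamma'\rangle\,\mathrm{id}_{\sS_{j+2}},&j=j',\\0,&j\neq j'.\end{cases}
\end{equation}
For $\alpha\in R^*(X)$ and $j\geq1$, the same argument with $\alpha|_{X^\ct}\in\mathcal R_0$ gives $\bar\gamma^t\circ\alpha=0$. Transposing gives $\alpha^t\circ\bar\gamma=0$.

The transpose $\phi_0^t$ of the morphism in Proposition \ref{prop:gen}(2) is split injective. If $\gamma$ has image zero in $M_j^i$, then $\phi_0^t\circ\bar\gamma=0$ by the formulas above, and so $\bar\gamma=0$. Thus $\bar\gamma$ depends only on the image of $\gamma$ in $M_j^i$. Similarly, a class $\alpha\in R^*(X)$ vanishes if it pairs to zero with the finitely many tautological classes in $\phi_0$. So $R^*(X)$ is finite-dimensional and its intersection pairing is perfect.

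We obtain a canonical, and hence $S_n$-equivariant, morphism
\[\phi\colon\bigoplus_iR^i(X)\otimes\sL^i\oplus\bigoplus_{j\geq1,\,i}M_j^i\otimes\sS_{j+2}\otimes\sL^i\longrightarrow h(X).\]
It is split surjective because $\phi_0$ factors through it. The composite $\phi^t\circ\phi$ is block diagonal, and its blocks are perfect pairings, so it is invertible. Hence $\phi$ is an isomorphism. Statements (1) and (2) follow because the $\sS_{j+2}$ have no even cohomology.
\end{proof}

\section{Multiplicities}

\subsection{The formula}
We work in $\QQ(u,\bar u)[[t,p_1,p_2,\dots]]$, where the $p_k$ are the power sums. Put
\[q=u\bar u,\qquad s=q^{r+1},\qquad\pi=1+q+\dots+q^r,\qquad\eta=(1-u)(1-\bar u).\]
The operation $\Psi_k$ raises $u,\bar u,t$ to the $k$th power and sends $p_i$ to $p_{ki}$. For $y$ without constant term, $F\circ y$ is obtained from $F$ by substituting $\Psi_ky$ for $p_k$. Put $\Exp(y)=\exp\sum_k\Psi_ky/k$, let $\Log$ be its inverse, and put $(1+y)^z=\Exp(z\Log(1+y))$.

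Let $\sR$ be the unique series without constant term such that
\begin{equation}\label{eq:R}
\frac{1-qt}{1-st}(1+\sR)^q=1+q^2\sR-q(q-1)p_1.
\end{equation}
Put $\sD=0$ in the central convention, and $\sD=(q-1)(\sR|_{t=0}-p_1)$ in the original one. Define
\begin{gather*}
\Phi(y)=\frac{(1+y)^q-1}{q}-\sD,\qquad\sY_0=q\sR-(q-1)p_1-\sD,\\
\sY_1=\sY_0-q^rt\bigl(1+q^2\sR-q(q-1)p_1\bigr).
\end{gather*}
Given a series $\sK$, put $\sC=\sK|_{t=0}$ and
\begin{align}
\sG(y)&=\sum_{\ell\geq0}(q-1)^{-\ell}\sum_{i=0}^\ell(-1)^{\ell-i}\binom\ell i\,\sC\circ\Phi^i(y),\label{eq:G}\\
\mathsf X(\sK)&=\sK\circ\sR+\frac{q^{-r}\sG(\sY_0)+(1-q^{-r})\sG(\sY_1)-q\sG(\sR)}{q-1},\label{eq:X}
\end{align}
where $\Phi^i$ is the $i$th iterate. Since $\Phi(y)-y$ has order at least two, the $\ell$th term of \eqref{eq:G} has order at least $\ell$. Summing the geometric series gives
\begin{equation}\label{eq:func}
q\sG(y)-\sG(\Phi(y))=(q-1)\,\sC\circ y.
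\end{equation}

We use two choices of $\sK$. Put $\mathsf w=\Log(1+p_1)-t$ and
\begin{gather*}
P_+=\Exp((q-1)\mathsf w),\qquad P_-=\Exp((q+1)\mathsf w-\Psi_2\mathsf w),\\
a_\pm=\frac{P_\pm-1}{q\mp1},\qquad b_\pm=\frac{tP_\pm}{1-st},\qquad c=a_++\pi b_+,\qquad z=1+a_-,\qquad\pi_2=\Psi_2\pi.
\end{gather*}
With $\varphi$ denoting Euler's function, define
\begin{align}
\sK^E={}&\pi\Bigl(\frac{\Exp(\eta\mathsf w)-1}{\eta}+\frac{t\Exp(\eta\mathsf w)}{(1-t)(1-st)}\Bigr),\label{eq:KE}\\
\sK^\infty={}&-\frac12\sum_{k\geq1}\frac{\varphi(k)}k\bigl(\log(1-\Psi_kc)+(\pi-1)\log(1-\Psi_ka_+)\bigr)\label{eq:Kinf}\\
&+\frac14\Bigl(\frac{\pi z^2+2\pi zb_-+\pi_2b_-^2}{1-\Psi_2a_+}+\frac{(\pi z+\pi_2b_-)^2\,\Psi_2b_+}{(1-\Psi_2a_+)(1-\Psi_2c)}-\pi\Bigr).\notag
\end{align}
Let $\ch$ denote the Frobenius characteristic. Put $\mathsf m_j=\sum_{n,d,i}\ch(M_j^i)q^it^d$ and $\chi_j=u^j+u^{j-1}\bar u+\dots+\bar u^j$. The $\chi_j$ are linearly independent over $\QQ(q)$.

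\begin{theorem}\label{thm:formula}
The following identities hold for the coefficients of $t^d$ with $d\geq2$:
\begin{align}
\sum_{j\geq0}(-1)^j\chi_j\mathsf m_j&=\mathsf X(\sK^E),\label{eq:m}\\
\sum_{n,d,i}\ch(R^i(X))q^it^d&=\mathsf X(\sK^\infty)+q\mathsf m_0-\sum_{j\geq1}\mathsf m_{2j}.\label{eq:tate}
\end{align}
\end{theorem}

For a family of stacks indexed by $(n,d)$, let $\se$ denote the sum of their $S_n$-equivariant compactly supported Hodge--Deligne polynomials, weighted by $t^d$. We use the standard rules, as in \cite{GP}. The series $\se$ is additive, and it is multiplicative for vector bundles and for Zariski locally trivial fibrations. Taking the quotient by a connected group acting with finite stabilisers divides $\se$ by the series of the group. Configurations on a variety $Y$, labelled by objects with series $y$, have series $(1+y)^{\se(Y)}$. Attaching such objects at all markings is the operation $\circ\,y$.

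\subsection{Rational tails}
From now on a bare marking also counts as a tail. Fix $p=[1:\dots:1]\in\PP^r$ and a non-zero covector $\xi$ at $p$.

\begin{lemma}\label{lem:tails}
The series of tails attached at $p$ is $\sR$. If eligible roots also carry a vector $w_v\in T_v$, possibly zero, the series is $\sY_0$. If in addition $\xi\circ df$ vanishes on $T_v$, it is $\sY_1$.
\end{lemma}

\begin{proof}
A map $\PP^1\to\PP^r$ of degree $e$ sending $\infty$ to $p$ is a coprime tuple of monic polynomials of degree $e$. All tuples have series $1/(1-st)$, and removing the common factor multiplies this by $1-qt$. Attach tails along $\mathbb A^1$, discard the unstable terms, and divide by the affine group. The series $y$ of tails then satisfies
\[q(q-1)(y-p_1)=\frac{1-qt}{1-st}(1+y)^q-1-qy,\]
which is \eqref{eq:R}. Adding the vector multiplies the eligible part by $q$, which gives $\sY_0$.

For $e\geq1$, the value $\xi\circ df$ at $\infty$ is a non-zero linear function of the subleading coefficients, and a common factor does not change it. Coprime tuples with $\xi\circ df\neq0$ thus have series $(1-q^{-1})st(1-qt)/(1-st)$. Multiplying by $(1+\sR)^q$ for the tails, by $1/q(q-1)$ for the group and by $q$ for the vector gives $\sY_0-\sY_1$.
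\end{proof}

\subsection{Cores}

\begin{lemma}\label{lem:cores}
Consider genus one stable maps whose source equals its core. Those with Jacobian $E$ have series $\sK^E$. Those whose source is a cycle have series $\sK^\infty$.
\end{lemma}

\begin{proof}
Line bundles on $E$ with a non-zero tuple of sections have series $\pi+\eta\pi t/((1-t)(1-st))$. Removing base points and adding markings multiplies this by $\Exp(\eta\mathsf w)$. Subtracting the unstable term $\pi$ and dividing by translations gives \eqref{eq:KE}.

For cycles we count points over $\FF_q$, with weight $p_k$ for each Frobenius orbit of $k$ markings. Each coefficient of the answer is polynomial in $q$. By Katz's theorem \cite{Katz}, applied to the quotients by Young subgroups, the count then equals $\se$.

A component defined over $\FF_q$ is a projective line with a pair $\Sigma$ of nodes, which are rational (sign $+$) or conjugate (sign $-$). It has $q\mp1$ automorphisms. Fix the values of the map on $\Sigma$. For $e\geq1$ there are, up to scalars, $(q\mp1)s^{e-1}$ tuples of sections of $\mathcal O(e)$ with these values. For $e=0$ there is one if the two values agree, and none otherwise. Removing base points and adding markings multiplies the count by
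\[\prod_{x\notin\Sigma}(1-t^{\deg x})(1+p_{\deg x})=P_\pm.\]
So stable components are counted by $a_\pm+b_\pm$ if the values agree, and by $b_\pm$ otherwise.

In the rational case these counts form a matrix $\mathsf M=a_+I+b_+J$ indexed by $\PP^r(\FF_q)$, where all entries of $J$ are $1$. Its eigenvalues are $c$ on constant functions and $a_+$ on functions with sum zero. In the conjugate case they form the function $\beta=a_-\nu+b_-$ on $\PP^r(\FF_{q^2})$, where $\nu$ is the indicator function of $\PP^r(\FF_q)$. Write $\mathsf M_k$ for the matrix $\mathsf M$ over $\FF_{q^k}$, with entries obtained by applying $\Psi_k$.

Cycles of length $l$ are the quotient of labelled cycles by the dihedral group of order $2l$. We therefore average the numbers of fixed points of Frobenius twisted by the group elements. A rotation of order $k$ contributes the trace of $\mathsf M_k^{l/k}$ composed with a generator of $\mathrm{Gal}(\FF_{q^k}/\FF_q)$. That generator has trace $\pi$, so the contribution is $(\Psi_kc)^{l/k}+(\pi-1)(\Psi_ka_+)^{l/k}$. These terms sum to the first line of \eqref{eq:Kinf}.

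A reflection fixes two opposite places. Each is a node, counted by $\nu$, or a component, counted by $\beta$. They are joined by a chain of components defined over $\FF_{q^2}$. With the standard pairing of functions, the reflections contribute
\[\tfrac14\bigl(\langle\nu+\beta,(1-\mathsf M_2)^{-1}(\nu+\beta)\rangle-\langle\nu,\nu\rangle\bigr),\]
where the last term removes the empty cycle. This is the second line of \eqref{eq:Kinf}.
\end{proof}

\subsection{Levels}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
We show that $\se(X_E)=\mathsf X(\sK^E)$ and $\se(X\setminus X^\ct)=\mathsf X(\sK^\infty)$. Let $\sK$ be either series, and consider only cores of the corresponding kind. By Lemmas \ref{lem:tails} and \ref{lem:cores}, the maps whose core has positive degree contribute $(\sK-\sC)\circ\sR$.

Let $\W_\ell$ parametrise stable maps with contracted core, with possibly empty levels $1,\dots,\ell+1$ satisfying (a) and (b), and with a non-zero $w_v\in T_v$ at each vertex with a level. Let $\W_\ell^\flat$ be the locus where \eqref{eq:fact} holds. Let $\W_\ell^0\subset\W_\ell^\flat$ be the locus where (c) fails.

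Suppose that tails decorated with levels greater than $k$ have series $y$. A root of level $k\leq\ell$ is contracted and carries a non-zero tangent vector. It therefore amounts to a configuration of at least two such tails on $\mathbb A^1$, up to translation. These configurations have series $((1+y)^q-1-qy)/q$, of which the ineligible roots account for $\sD$. So allowing level $k$ replaces $y$ by $\Phi(y)$, and
\[\se(\W_\ell)=\sC\circ\Phi^\ell(\sY_0),\qquad\se(\W_\ell^0)=\sC\circ\Phi^{\ell}(\Phi(\sR)).\]

To impose \eqref{eq:fact}, fix the map and the data of the first $\ell$ levels. The choices for the last level form the vector space $\bigoplus T_v$, summed over the eligible vertices without a level whose parent has a level or lies in the core. Where $df\colon\bigoplus T_v\to T_p\PP^r$ has rank $k$, its kernel has codimension $k$, and the covectors killing its image form a space of dimension $r-k$. Hence $q^r\se(\W_\ell^\flat)$ is the series of pairs consisting of a point of $\W_\ell$ and such a covector. Separate the zero covector and use Lemma \ref{lem:tails}. This gives
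\[q^r\se(\W_\ell^\flat)=\sC\circ\Phi^\ell(\sY_0)+(q^r-1)\,\sC\circ\Phi^\ell(\sY_1).\]

By Theorem \ref{thm:known}, the locus with contracted core is obtained from the stacks $\W_\ell^\flat\setminus\W_\ell^0$ by requiring the first $\ell$ levels to be non-empty and dividing by $\Gm^{\ell+1}$. By inclusion--exclusion and \eqref{eq:G}, it contributes
\[\frac{q^{-r}\sG(\sY_0)+(1-q^{-r})\sG(\sY_1)-\sG(\Phi(\sR))}{q-1}.\]
Adding $(\sK-\sC)\circ\sR$ and using \eqref{eq:func} gives $\mathsf X(\sK)$.

Formula \eqref{eq:m} now follows from Proposition \ref{prop:gen}(1). By Eichler--Shimura theory (see \cite[\S2]{CF}), the compactly supported Euler characteristic of $\Sym^jH^1(E)$ over $\M$ is $q$ for $j=0$ and zero for odd $j$. For even $j\geq2$ it is $-1$ minus a Hodge structure of types $(j+1,0)$ and $(0,j+1)$. Taking the terms of type $(i,i)$ in $\se(X)=\se(X\setminus X^\ct)+\se(X^\ct)$ and using Theorem \ref{thm:A} gives \eqref{eq:tate}.
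\end{proof}

\section{Degrees with odd cohomology}

Formula \eqref{eq:m} involves cancellation. To see which $M_j$ vanish, we give a positive formula at $q=1$. We use the central convention until the last step of the proof of Theorem \ref{thm:C}.

\subsection{Forests}
Let the diagonal torus act on $\PP^r$, and let $p$ now be a fixed point. Consider tails attached at $p$, marked by subsets of $\{1,\dots,n\}$. The fixed locus in the space of such tails is a disjoint union of finite quotients of products of spaces $\Mbar_{0,k}$. Choose a homogeneous basis of the cohomology of each component. We call these basis elements, and the bare markings, \emph{types}.

A type has a degree and a set of markings. Its root, if it has one, is contracted or is an $e$-fold cover of one of the $r$ coordinate lines through $p$. There are $r$ unmarked types of degree one, which we call \emph{lines}. For $r=1$ there are three unmarked types of degree two: the double cover, a chain of two lines, and two lines on a contracted root.

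For a collection of types, let $n_{i,e}$ be the number whose root is an $e$-fold cover of the $i$th coordinate line. Put
\[\omega=\sum_i\Bigl(\max(n_{i,1}-1,0)+\sum_{e\geq2}n_{i,e}\Bigr).\]

\begin{definition}
A \emph{forest} consists of the following data.
\begin{enumerate}
\item A finite set of \emph{leaves} labelled by types, whose degrees sum to $d$, whose markings partition $\{1,\dots,n\}$, and for which $\omega>0$.
\item A chain $P_0<\dots<P_\ell$ of partitions of the leaves, with $\ell\geq0$. It starts at the discrete partition, and each step lowers the number of blocks by at least two.
\end{enumerate}
The blocks of $P_\ell$ are the \emph{trees}. Two trees are isomorphic if some bijection between them preserves the types and every $P_i$. Let $\kappa$ be the number of isomorphism classes of trees.
\end{definition}

\begin{proposition}\label{prop:forest}
We have $M_j\neq0$ if and only if some forest has $\kappa\geq j+1$.
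\end{proposition}

\begin{proof}
Modulo $q-1$, the series $\se(X_E)$ equals that of the torus fixed locus. A fixed map with smooth core contracts the core. Cut such a map at the contraction radius. The inner part is a point of the space $\mathcal G_k$ of stable curves with Jacobian $E$ and $k$ legs, in which all vertices outside the core have levels. The outer part is a $k$-tuple of tails through a common point, with a vector $(w_v)$ up to scaling that satisfies (c) and \eqref{eq:fact}. The torus acts only on the outer part.

At a fixed point, all non-zero $w_v$ have the same weight. Contracted roots have weight zero, and the other roots have non-zero weights that determine $(i,e)$. By (c), the vector is thus supported on the roots with one label $(i,e)$. Equation \eqref{eq:fact} is automatic for $e\geq2$, and is one linear condition for $e=1$. The fixed outer parts therefore form a union of projective bundles. Their cohomology is of Tate type. As an $S_k$-representation it is the permutation module containing each $k$-tuple of types $(r+1)\omega$ times.

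The count of levels in the proof of Theorem \ref{thm:formula} shows that $\mathsf g=\sum_k\se(\mathcal G_k)$ is $\sG(p_1)/\pi$, for $\sK=\sK^E$. Define operators
\[\mathsf HF=F\circ(\Exp(p_1)-1),\qquad\mathsf QF=F\circ(qp_1).\]
Then $F\circ\Phi(p_1)=\mathsf H^{-1}\mathsf Q\mathsf H\mathsf Q^{-1}F$. Write $\mathsf H=\sum_{c\geq0}\mathsf H_c$, where $\mathsf H_c$ raises the degree by $c$. On representations, $\mathsf H_c$ sums over the set partitions that have $c$ fewer blocks than elements. We have $\mathsf H_0=1$ and $\mathsf Q\mathsf H_c\mathsf Q^{-1}=q^c\mathsf H_c$. Applying $\mathsf H$ to \eqref{eq:func} and solving gives
\[\mathsf g=\sum_{\ell\geq0}\Bigl(\sum_{c\geq2}(q+\dots+q^{c-1})\mathsf H_c\Bigr)^{\!\ell}\ \sum_{k\geq1}\se(E^k/E).\]
This is the form familiar from Ulyanov's polydiagonal compactification \cite{Uly}.

Combine the inner and outer parts and take $S_k$-invariants. Modulo $q-1$, we find that $\se(X_E)$ is a sum over the isomorphism classes of forests. The term of a forest is a positive integer times the series of $E^{P_\ell}/E$ modulo the automorphisms of the forest. These automorphisms permute isomorphic trees arbitrarily, so the quotient is $(\prod_{a=1}^\kappa\Sym^{k_a}E)/E$ for some $k_a\geq1$. Each $\Sym^{k_a}E$ is a projective bundle over $E$, so the term is a positive multiple of $\eta^{\kappa-1}$ at $q=1$.

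Finally, $\eta^{\kappa-1}=\se(E^{\kappa-1})$ is a combination of the $(-1)^j\chi_j$ with $0\leq j\leq\kappa-1$, and every coefficient is positive. Comparing with Proposition \ref{prop:gen}(1) proves the claim.
\end{proof}

\subsection{The extremal forests}
A \emph{cherry} is a tree whose leaves are exactly two lines.

\begin{proof}[Proof of Theorem \ref{thm:C}]
\emph{Upper bound for $r\geq2$.} At most $n$ trees carry markings, so there are $N\geq\kappa-n$ classes of unmarked trees. Each has positive degree, and at most $r$ have degree one. Hence $d\geq2N-r$. If $d=N$, then the leaves of positive degree are distinct lines and $\omega=0$. So $d\geq N+1$. Together these give $\kappa-1\leq\lambda(n,r,d)$.

\emph{Upper bound for $r=1$.} Give a tree the weight $3\cdot(\text{degree})+7\cdot(\text{number of markings})$, and let $\mu+1$ be its number of leaves. The weights sum to $3d+7n$, and the numbers $\mu$ sum to at least $2\ell$. Every tree has weight at least $3(\mu+1)\geq\mu$. Its weight is at least $7+\mu$, with these exceptions:
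\begin{enumerate}
\item a single line falls short by $4$;
\item each of the three unmarked leaves of degree two falls short by $1$;
\item a cherry falls short by $2$.
\end{enumerate}
The class of a cherry is determined by the step at which it forms, so there are at most $\ell$ such classes. Use the stronger bound for one tree in each class, and the bound $\mu$ for the other trees. We get
\[3d+7n\geq7\kappa+2\ell-4-3-2\ell,\]
that is, $\kappa-1\leq n+\lfloor3d/7\rfloor$.

\emph{Lower bound for $n=0$.} Put $N=\lambda(0,r,d)+1$. It suffices to build a forest with $\kappa=N$ and degree at most $d$, since we can add lines as further trees. We always include a double cover as a tree, so that $\omega>0$.

For $r\geq2$, add $\min(r,N-1)$ distinct lines. If $N\leq r+1$, we are done, in degree $N+1\leq d$. Otherwise we need $N-r-1$ more classes of degree two. Add them in pairs: at a new step, form one cherry from two equal lines and one from two distinct lines. If one class is left over, add a chain of two lines as a single leaf. The total degree is $2N-r\leq d$.

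For $r=1$, the double cover, the line and the other two types of degree two give $\kappa=1,2,3,4$ in degrees $2,3,5,7$. This settles $d\leq7$. We can add three classes in degree $7$ by using two new steps. At each step we form a cherry and make one of the two merges of a tree with three lines. We can also add one class in degree $3$, namely a triple cover. Alternatively we can add two classes in degree $5$: at a new step, form a cherry and join a line to a double cover. Write $d=7(a+1)+b$ with $0\leq b\leq6$. These constructions give $\kappa=4+3a+\lfloor3b/7\rfloor=N$.

\emph{Markings and conventions.} In either convention, forgetting the markings maps $X$ to $X_0=\Mtil_{1,0}(\PP^r,d)$, because an alignment restricts to one on the stabilised graph. Together with the Abel--Jacobi classes of $\mathcal O(dx_i)\otimes f^*\mathcal O(-1)$, this gives a surjection $X^\ct\to X_0^\ct\times_\M\E^n$. So $H^*(X_E)$ contains $H^*(X_{0,E})\otimes H^*(E^n)$. It therefore contains $\Sym^jH^1(E)$ for every $j\leq\lambda(0,r,d)+n$.

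The central space surjects onto the original one over $\M$, so the upper bound also holds in both conventions.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:D}]
Suppose that $\lambda\leq9$. By Theorem \ref{thm:C}, only the motives $\sS_{j+2}$ with $j\leq9$ occur in Theorem \ref{thm:A}. They have no cohomology, because there are no cusp forms of weight less than $12$. Belorousski \cite{Bel} proved that $A^*(\M_{1,k})=\QQ$ for $k\leq10$, so their Chow groups vanish by Lemma \ref{lem:sign}. Hence $A^*(X)=R^*(X)\cong H^*(X)$.

If $\lambda\geq10$, then a twist of $\sS_{12}$ is a summand of $h(X)$, so $X$ has odd cohomology. A Chow motive over $\CC$ with finite-dimensional Chow groups is a sum of Lefschetz motives \cite{Kim}. So $A^*(X)$ is infinite-dimensional, and therefore so is the kernel of the cycle class map.
\end{proof}

\end{document}
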